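\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\uU}{\mathfrak{u}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Absolute homogeneity and the classical geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify absolutely homogeneous graphs with edge-coloring in two settings,
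without assuming that the colors are numbers. First, every connected locally
compact structure of this kind, even if it is only 3-point homogeneous, is
a Cartesian product of spheres, Euclidean spaces, hyperbolic spaces and Abelian
groups. This extends the classical theorem on 3-point homogeneous metric spaces
to arbitrary colorings and settles a problem of Niemiec. Second, with no
topology and no bound on the cardinality, every non-trivial irreducible linear
group whose affine group acts absolutely transitively is the orthogonal group of
an anisotropic quadratic form. For finite groups this is Cherlin's theorem on
primitive binary affine groups, which thus receives an elementary proof. When
\(2\) is invertible, we also describe the reducible case.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A structure is \emph{absolutely homogeneous} if every isomorphism between two of
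its subsets is the restriction of an automorphism. For metric spaces this is
the postulate of free mobility, on which Birkhoff \cite{Bi} proposed to base
geometry, and it is very restrictive. By the work of Busemann \cite{Bu}, Wang
\cite{Wa}, Tits \cite{Ti} and Freudenthal \cite{Fr}, a connected locally compact
metric space in which isometric triangles can always be superposed is, after
a reparametrisation of distances, a sphere, a Euclidean space or a hyperbolic
space. Lebedeva and Petrunin \cite{LP1,LP2} have classified absolutely
homogeneous length spaces without assuming local compactness: only the universal
trees of finite valence have to be added. All these results depend on distances
being real numbers, so that concentric spheres are linearly ordered and separate
the space.

The notion itself only requires us to know which pairs of points are equally
distant. Niemiec \cite{Ni} developed it for complete graphs whose edges are
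colored by the elements of an arbitrary set, and asked why so few examples are
known. He found two families of connected compact undirected examples: spheres,
and Abelian groups in which the edge \(\{x,y\}\) has color \(\pm(x-y)\). His
problem (Prb7) asks whether there is such an example, other than a sphere, whose
isotropy group is not totally disconnected. Finite examples are studied in
the theory of permutation groups, where their automorphism groups are called
\emph{binary}. The primitive ones have been classified by Cherlin \cite{Ch},
Wiscons \cite{Wi} and Gill, Liebeck and Spiga \cite{GLS} by means of the theory
of finite simple groups. Here too quadratic forms appear in the answer.

We prove that quadratic forms are forced by homogeneity in much greater
generality. Our first main result, Theorem~\ref{thm:connected}, gives a full
classification of connected locally compact undirected examples. They are
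exactly the Cartesian products of spheres, Euclidean spaces, hyperbolic spaces
and connected Abelian groups, with finitely many non-compact factors. We assume
neither metrizability, nor finite dimension, nor local connectedness, and
3-point homogeneity suffices. In particular, the examples asked for in (Prb7)
exist, but they are all products of members of the two families from \cite{Ni}
(Corollary~\ref{cor:compact}).

The second main result, Theorem~\ref{thm:irreducible}, is purely algebraic. It
implies that an absolutely homogeneous graph of any size greater than two, whose
automorphism group is primitive and has a non-trivial Abelian normal subgroup,
is a vector space colored by an anisotropic quadratic form. The field is not
given in advance; it is constructed from the coloring. The finite case is
the main theorem of \cite{Ch}. Our proof works in all characteristics and uses
nothing about simple groups. In Theorem~\ref{thm:reducible} we remove
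primitivity, provided \(2\) is invertible.

Both proofs start from the fact that an isosceles triangle can be turned over.
So any two points of a sphere are interchanged by an automorphism fixing its
centre, and Gelfand's trick \cite{Ge} applies to the isotropy group. In
the connected case it shows that the isotropy orbits in a tangent space are
open in products of spheres. In the algebraic case it produces a commutative
ring of scalars. We also borrow the following ideas. Manifolds in which any two
points can be interchanged are Selberg's weakly symmetric spaces \cite{Se}.
Reflections are obtained from free mobility as in \cite[Theorem~20]{Bi}.
Lemma~\ref{lem:chord}(a) and the exclusion of elements of order four in
Lemma~\ref{lem:unip} go back, for finite groups, to \cite{Ch}.

Section~\ref{sec:examples} contains definitions and the classical examples.
The connected case is treated in Section~\ref{sec:connected} and the algebraic
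one in Section~\ref{sec:affine}; these two sections are independent.
Section~\ref{sec:final} lists what remains open.

\subsection{Notation and terminology}
The stabilizer of a point \(x\) in a group \(K\) is denoted by \(K_x\), the set
of fixed points of a map \(k\) by \(\Fix k\), and the identity component of
a topological group \(G\) by \(G^0\). An \emph{involution} is a map whose square
is the identity. Locally compact spaces are Hausdorff, and fields are
commutative. By \(\SSS^n\), \(\RRR^n\) and \(H^n\) we denote the round sphere,
the Euclidean space and the real hyperbolic space.

Besides textbook material we use the following classical results.

\begin{Thm}\label{thm:known}
\begin{enumerate}[\upshape(a)]
\item \textup{(Gleason--Yamabe, see \cite{MZ})} If \(G\) is a locally compact
 group and \(G/G^0\) is compact, then every neighbourhood of the identity
 contains a compact normal subgroup \(N\) such that \(G/N\) is a Lie group.
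\item \textup{(\cite{Wa,Ti})} A simply connected two-point homogeneous
 Riemannian manifold is Euclidean or symmetric of rank one. In particular, if
 one of its metric spheres of positive radius is a single point, then
 the manifold is a round sphere and this point is the antipode of the centre.
\item \textup{(\cite{Bu,Ti,Fr}, see \cite[Theorem~2.2]{Ni})} A connected
 Riemannian manifold that is 3-point homogeneous as a metric space is, up to
 scale, \(\SSS^n\), \(\RRR^n\) or \(H^n\).
\end{enumerate}
\end{Thm}

\section{Edge similarity and classical examples}\label{sec:examples}

The names of the colors play no role, so we use the language of
\cite[Section~8]{Ni}.

\begin{Def}
An \emph{edge similarity} on a set \(X\) is an equivalence relation \(\sim\) on
\(X\times X\) of which the diagonal is one class. The pair \((X,\sim)\) is called
a \emph{dGES}. It is a \emph{GES} (a graph with edge similarity) if
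\((x,y)\sim(y,x)\) for all \(x,y\). A \emph{partial morphism} is a map \(f\) from
a subset of \(X\) into \(X\) such that \((f(x),f(y))\sim(x,y)\) for all \(x,y\)
in its domain. An \emph{automorphism} is a permutation of \(X\) with this
property. A dGES is \emph{absolutely homogeneous} (\emph{AB-HO}) if all partial
morphisms extend to automorphisms, and \emph{3-point homogeneous} if those
defined on at most three points do.

The orbits on pairs of a transitive permutation group \(G\) form an edge
similarity. The group acts \emph{absolutely transitively} if every partial
morphism of this dGES is the restriction of an element of \(G\). For finite
transitive groups this is the same as being binary.
\end{Def}

\begin{Exm}\label{exm:classical}
The following structures are AB-HO.
\begin{enumerate}[(A)]
\item The spaces \(\SSS^n\), \(\RRR^n\) and \(H^n\), where similar pairs are
 those at equal distance.
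\item An Abelian group \(A\) with \((x,y)\sim(z,w)\) iff \(y-x=w-z\). We denote
 it by \(A^{\to}\). Its automorphisms are the translations.
\item An Abelian group \(A\) with \((x,y)\sim(z,w)\) iff \(y-x=\pm(w-z)\). We
 denote it by \(A^{\pm}\). A partial morphism \(f\) with \(f(0)=0\) satisfies
 \(f(a)=\pm a\). If \(f(a)=a\) and \(f(b)=-b\), then \(a+b=\pm(a-b)\), so
 \(2a=0\) or \(2b=0\). Hence one sign serves for all points, and every partial
 morphism is a restriction of a map \(x\mapsto c\pm x\).
\item A finite-dimensional anisotropic space. By an \emph{anisotropic space} we
 mean a vector space \(V\) over a field with a quadratic form \(q\) that vanishes
 only at \(0\) and whose polar form \(\beta(u,v)=q(u+v)-q(u)-q(v)\) is
 non-degenerate. Here \((x,y)\sim(z,w)\) iff \(q(y-x)=q(w-z)\). A partial
 morphism \(f\) with \(f(0)=0\) preserves \(q\) and \(\beta\), so
 \(q(\sum c_if(a_i))=q(\sum c_ia_i)\). By anisotropy, \(f\) extends to a linear
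 isometry on the span of its domain. By Witt's theorem
 \cite[Theorem~8.3]{EKM}, it extends to an element of the orthogonal group
 \(O(V,q)\).
\end{enumerate}
\end{Exm}

\begin{Def}
The \emph{Cartesian product} of non-empty dGES'es \(X_s\) is the set
\(\prod_s X_s\) with \((x,y)\sim(z,w)\) iff \((x_s,y_s)\sim(z_s,w_s)\) for every
\(s\).
\end{Def}

This is not the product studied in \cite{Ni}, which is lexicographic.

\begin{Pro}\label{pro:product}
A Cartesian product of AB-HO dGES'es is AB-HO, and its automorphism group is
the product of the automorphism groups of the factors.
\end{Pro}
\begin{proof}
A partial morphism preserves equality of the \(s\)-th coordinates. So it induces
a partial morphism of each factor, and these can be extended separately.
\end{proof}

We shall use Gelfand's trick through the following observation.

\begin{Lem}\label{lem:gelfand}
If any two points of an orbit \(Kx\) are interchanged by an element of \(K\),
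then \(k^{-1}\in K_xkK_x\) for all \(k\in K\).
\end{Lem}
\begin{proof}
If \(s\) interchanges \(x\) and \(kx\), then \(m=k^{-1}s\) and \(m'=sk\) fix
\(x\), and \(k^{-1}=mk(m')^{-1}\).
\end{proof}

\section{Classification of connected locally compact GES'es}
\label{sec:connected}

\begin{Def}
An \emph{lcGES} is a GES on a locally compact space \(X\) such that:
\begin{itemize}
\item the relation \(\sim\) is closed in \(X^4\);
\item the diagonal has a neighbourhood \(E\) that is a union of similarity
 classes and for which the set
 \(E[C]=\{y\colon (x,y)\in E\text{ for some }x\in C\}\) is relatively compact
 whenever \(C\) is compact.
\end{itemize}
\end{Def}

The second condition says that small balls are relatively compact. It is
automatic for compact \(X\) (take \(E=X\times X\)), so compact lcGES'es are
precisely the cGES'es of \cite{Ni}. Every homogeneous locally compact metric
space is an lcGES.

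\begin{Thm}[Classification of connected lcGES'es]\label{thm:connected}
For a non-empty connected lcGES \(X\) the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item \(X\) is 3-point homogeneous;
\item \(X\) is AB-HO;
\item some homeomorphism identifies \(X\), together with its edge similarity,
 with a Cartesian product in which all but finitely many factors are compact and
 each factor is one of
 \[\SSS^n,\quad \RRR^n,\quad H^n\quad(n\geq2),\qquad A^{\pm},\]
 where \(A\) is a connected locally compact Abelian group.
\end{enumerate}
\end{Thm}

It is clear that every product as in (iii) is a connected lcGES. Together with
Proposition~\ref{pro:product}, the theorem gives

\begin{Cor}\label{cor:compact}
The connected AB-HO cGES'es are exactly the Cartesian products
\[\prod_{i\in I}\SSS^{n_i}\times\prod_{j\in J}A_j^{\pm},\]
where \(n_i\geq2\) and the \(A_j\) are non-trivial connected compact Abelian
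groups. The isotropy group is \(\prod_{i\in I}O(n_i)\times\{\pm1\}^J\). If it is
not totally disconnected, then a sphere splits off as a Cartesian factor.
\end{Cor}

So \(\SSS^2\times\SSS^2\) answers (Prb7) of \cite{Ni} in the affirmative, while
the answer is negative for structures that are not Cartesian products.

We divide the proof of the theorem into lemmas. From now on \(X\) is a connected
3-point homogeneous lcGES, \(G=\Aut(X)\), \(o\in X\) and \(K=G_o\). Two pairs are
similar iff they lie in one \(G\)-orbit. Moreover:
\begin{enumerate}[(S1)]
\item any two points are interchanged by an element of \(G\);
\item any two points of one \(K\)-orbit are interchanged by an element of \(K\).
\end{enumerate}
Indeed, both statements concern partial morphisms defined on at most three
points.

\begin{Lem}\label{lem:group}
With the compact-open topology, \(G\) is a locally compact group acting
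continuously and properly on \(X\). Moreover, \(X=G/K\) as a topological space,
and \(G=G^0K\).
\end{Lem}
\begin{proof}
The relation \(E\) is symmetric, so by connectedness the interiors of
the increasing sets \(E^n[o]\) cover \(X\). These sets are relatively compact.
Let \((g_i)\) be a universal net in \(G\) such that \(g_iC_0\) meets \(C_0\) for
a fixed compact set \(C_0\). If \(C\) is compact and \(C\cup C_0\subset E^n[o]\),
then \(g_iC\subset E^{2n}[C_0]\) for all \(i\). Hence \(g_i\) converges pointwise
to a map \(g\), which is a morphism because \(\sim\) is closed.

Suppose \(z_i\to z\) along a subnet. Since \((g_iz_i,g_iz)\sim(z_i,z)\), every
cluster point \(z'\) of \(g_iz_i\) satisfies \((z',gz)\sim(z,z)\). Thus
\(g_iz_i\to gz\). It follows that \(g\) is continuous and that \(g_i\to g\) in
the compact-open topology. (For constant nets this shows that automorphisms are
continuous.) The same applies to \(g_i^{-1}\), whose limit is inverse to \(g\).
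Therefore \(G\) is a topological group acting properly. So it is locally compact
and \(\sigma\)-compact, and consequently \(X=G/K\). Finally, \(G/G^0K\) is
a connected coset space of the totally disconnected locally compact group
\(G/G^0\), hence a point.
\end{proof}

Let \(\Nn\) be the family of compact normal subgroups \(N\) of \(G\) such that
\(G/N\) is a Lie group. It is closed under finite intersections. By
Theorem~\ref{thm:known}(a), \(X\) is the inverse limit of the connected manifolds
\(X_N=G/NK\), and the bonding maps are proper. These manifolds need not be
3-point homogeneous, as projective spaces show. However, they inherit (S1) and
(S2).

In the next three lemmas we fix \(N\) and an invariant Riemannian metric on
\(M=X_N\), and put \(V=T_oM\). In their statements and proofs, \(G\) and \(K\)
stand for their images in the isometry group of \(M\). The exponential map is
\(K\)-equivariant and injective near \(0\), so (S2) holds for the action of \(K\)
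on \(V\). Further, for small \(v\) the point \(o\) is the only midpoint of
\(\exp v\) and \(\exp(-v)\). So (S1) gives
\begin{equation}\label{eqn:minus}
-v\in Kv\qquad(v\in V).
\end{equation}

\begin{Lem}\label{lem:isotropy}
Let \(V=V_1\oplus\dots\oplus V_m\) be an orthogonal decomposition into
irreducible real representations of \(K\).
\begin{enumerate}[\upshape(a)]
\item If all components \(v_j\) of \(v\) are non-zero, then the space of vectors
 fixed by \(K_v\) is \(\bigoplus_j\RRR v_j\).
\item \(K^0\) acts transitively on every product of spheres centred at \(0\) in
 the summands of dimension at least \(2\). These summands are pairwise
 non-isomorphic.
\end{enumerate}
\end{Lem}
\begin{proof}
(a): Put \(u=v_j\) and let \(u'\in V_j\) be fixed by \(K_v\). By
Lemma~\ref{lem:gelfand},
\[\scal{ku}{u'}=\scal{k^{-1}u}{u'}=\scal{ku'}{u}\qquad(k\in K).\]
Hence \(\scal{au'}{bu}=\scal{au}{bu'}\) for all \(a,b\) in the group algebra
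\(\RRR[K]\). As \(V_j=\RRR[K]u\), the rule \(au\mapsto au'\) correctly defines
a symmetric operator on \(V_j\) that commutes with \(K\). Its eigenspaces are
invariant, so it is a scalar, and \(u'\in\RRR u\).

(b): Choose \(v\) as in (a) on a principal orbit. Then \(K_v\) fixes the normal
space of this orbit at \(v\) pointwise (see \cite[Chapter~IV]{Br}). By (a),
\(Kv\) has codimension at most \(m\). It lies in the product of the \(m\) spheres
through the \(v_j\), which has codimension \(m\). So \(K^0v\) is a connected
component of this product. Rescaling the summands commutes with \(K\), which
gives the claim for all radii. Finally, an isomorphism
\(\theta\colon V_i\to V_j\) between distinct summands of dimension at least \(2\)
would give an invariant function \(\scal{\theta v_i}{v_j}\) that is not constant
on a product of spheres.
\end{proof}

\begin{Lem}\label{lem:parallel}
Every \(G\)-invariant distribution on \(M\) is parallel.
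\end{Lem}
\begin{proof}
Let \(P\) be the field of orthogonal projections onto the distribution. The map
\(Q(v)=(\nabla_vP)v\) from \(V\) into \(V\) is even and \(K\)-equivariant. Let
\(v\) be as in Lemma~\ref{lem:isotropy}(a). Then \(Q(v)\in\bigoplus_j\RRR v_j\).
By \eqref{eqn:minus}, some \(k\in K\) sends \(v\) to \(-v\), and therefore acts as
\(-1\) on this subspace. Thus \(Q(v)=Q(kv)=kQ(v)=-Q(v)\). By continuity, \(Q=0\).

So the tensor \(\scal{(\nabla_uP)v}{w}\) is skew-symmetric in \((u,v)\). It is
also symmetric in \((v,w)\), and any such tensor vanishes.
\end{proof}

We now introduce the global description that we are going to prove, first for
\(X_N\) and then for \(X\). Let \(\tau\) run over the isomorphism classes of
irreducible real representations of the isotropy group of \(X\). We call \(\tau\)
a \emph{sign} if it is one-dimensional, that is, a homomorphism into
\(\{\pm1\}\).

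A \emph{model} of \(X_N\) or of \(X\) is a map \(\pi\) from a product
\(Y=\prod_\tau Y_\tau\) of pointed spaces onto that space, with the following
properties.
\begin{enumerate}[(M1)]
\item If \(\tau\) is a sign, then \(Y_\tau\) is a connected locally compact
 Abelian group on which \(k\in K\) acts as multiplication by \(\tau(k)\). We let
 \(Z_\tau=Y_\tau\) act by translations and put \(\delta_\tau(y,y')=y'-y\).
\item Otherwise \(Y_\tau\) is a point or a connected two-point homogeneous
 Riemannian manifold of dimension at least \(2\), on which \(K\) acts by
 isometries fixing the base point. We denote its metric by \(\delta_\tau\). We
 put \(Z_\tau=\{\pm\mathrm{id}\}\) if \(Y_\tau\) is a round sphere, and
 \(Z_\tau=\{\mathrm{id}\}\) if not.
\item The map \(\pi\) is continuous, proper, \(K\)-equivariant and sends the base
 point to \(o\). Its fibres are the orbits of a compact subgroup \(\Gamma\) of
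 \(\prod_\tau Z_\tau\) that meets each \(Z_\tau\) trivially.
\item Put \(\delta(y,y')=(\delta_\tau(y_\tau,y'_\tau))_\tau\). The pairs
 \((\pi y,\pi y')\) and \((\pi z,\pi z')\) lie in one \(G\)-orbit iff
 \(\delta(z,\gamma z')=\delta(ky,ky')\) for some \(\gamma\in\Gamma\) and
 \(k\in K\).
\end{enumerate}

\begin{Lem}\label{lem:lie}
The manifold \(M=X_N\) has a model with finite \(\Gamma\), in which \(Y_\tau\) is
the leaf through \(o\) of the invariant distribution given by
the \(\tau\)-isotypic component \(V_\tau\) of \(V\).
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:parallel} and de Rham's theorem \cite[Chapter~IV]{KN},
the universal cover of \(M\) is a Riemannian product
\(\tilde M=\prod_\tau\tilde Y_\tau\) whose factors are tangent to the \(V_\tau\).
Let \(\tilde G\) be the group of all lifts of elements of \(G\). It acts on each
factor. We identify \(K\) with the stabilizer of a base point above \(o\). Then
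\(\tilde G^0\) is transitive and \(\tilde G=\tilde G^0K\).

If \(\tau\) is a sign, every line in \(V_\tau\) defines a parallel distribution.
So \(\tilde Y_\tau\) is the flat space \(V_\tau\), and \(\tilde G^0\) acts on it as
the group of all translations. For the other \(\tau\),
Lemma~\ref{lem:isotropy}(b) shows that \(V_\tau\) is zero or irreducible and that
\(\tilde Y_\tau\) is two-point homogeneous. Define \(\tilde Z_\tau\) and
\(\tilde\delta\) as in (M1) and (M2). By the same lemma, the orbits of
\(\tilde G^0\) on pairs are the level sets of \(\tilde\delta\). Hence (M4) holds
for \(\tilde M\to M\) and the deck group \(\tilde\Gamma\).

The group \(\tilde\Gamma\) is discrete and normal in \(\tilde G\), so it commutes
with \(\tilde G^0\). Therefore it acts by translations on the factors indexed by
signs. On any other factor, an element of \(\tilde\Gamma\) is determined by
the image of the base point, and this image is fixed by \(K^0\). By
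Theorem~\ref{thm:known}(b), the element acts there as the identity or as
an antipodal map. Thus \(\tilde\Gamma\) is a discrete, hence finitely generated,
subgroup of \(\prod_\tau\tilde Z_\tau\).

Put \(\Gamma_\tau=\tilde\Gamma\cap\tilde Z_\tau\),
\(Y_\tau=\tilde Y_\tau/\Gamma_\tau\) and
\(\Gamma=\tilde\Gamma/\prod_\tau\Gamma_\tau\). Property (M4) passes to this
quotient, and it only remains to check that \(\Gamma\) is finite. The group
\(2\tilde\Gamma\) is a \(K\)-invariant subgroup of the sum of the \(V_\tau\)
indexed by signs. On this sum \(K\) acts through a finite group \(W_0\), and
\(\sum_{w\in W_0}\tau(w)w\) is \(|W_0|\) times the projection onto \(V_\tau\). So
\(2|W_0|\tilde\Gamma\subset\prod_\tau\Gamma_\tau\), as required.
\end{proof}

\begin{Lem}\label{lem:model}
The space \(X\) has a model in which:
\begin{enumerate}[\upshape(a)]
\item all but finitely many \(Y_\tau\) are compact;
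\item if \(\tau\) is a sign and \(Y_\tau\neq0\), then \(\tau\) is non-trivial, and
 there is \(a_\tau\in Y_\tau\) such that \(2a_\tau\) is not the \(\tau\)-th
 coordinate of any element of \(\Gamma\).
\end{enumerate}
\end{Lem}
\begin{proof}
We mark the model of \(X_N\) with a superscript \(N\). Let \(N'\subset N\).
The projection \(X_{N'}\to X_N\) is an equivariant submersion, so it maps each
isotypic distribution onto the corresponding one. Hence its lift to
the universal covers is a product map. It induces maps
\(Y^{N'}_\tau\to Y^N_\tau\) whose product covers the projection. They are proper,
since the projection is proper and the models are finite coverings.

If \(\tau\) is a sign, the universal cover of \((G/N')^0\) acts on both groups
transitively by translations. So the map is a surjective homomorphism.
Otherwise either \(Y^N_\tau\) is a point, or the differential is an isomorphism of
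irreducible representations. In the latter case the map is, up to scale,
a Riemannian covering. Since these manifolds have fundamental groups of order at
most two, their system stabilises. In all cases we obtain homomorphisms
\(Z^{N'}_\tau\to Z^N_\tau\) compatible with the actions, and their product sends
\(\Gamma^{N'}\) into \(\Gamma^N\).

Let \(Y_\tau\), \(\Gamma\) and \(\pi\) be the inverse limits. For a sign \(\tau\),
the group \(Y_\tau\) is locally compact. It is connected, because each of its open
subgroups is the preimage of an open subgroup of some \(Y^N_\tau\). This gives
(M1) and (M2). The finite group \(\Gamma^N\) acts simply transitively on
the fibres of \(\pi^N\), so (M3) passes to the limit. By compactness, two pairs of
points of \(X\) lie in one \(G\)-orbit iff their images in every \(X_N\) do.
The solutions \((k,\gamma)\in K\times\Gamma^N\) of the equations in (M4) form
an inverse system of compact sets, so (M4) passes to the limit as well.

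For a fixed \(N\), all but finitely many \(Y^N_\tau\) are points, and properness
gives (a). In (b), choose \(N\) with \(Y^N_\tau\neq0\). Then \(\tau\) is
non-trivial by \eqref{eqn:minus}. Any \(a_\tau\) whose image in \(Y^N_\tau\) has
infinite order is as required.
\end{proof}

So far we have only turned over segments and isosceles triangles. General
triangles will now show that the model is a genuine Cartesian product.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Example~\ref{exm:classical} and Proposition~\ref{pro:product} show that (iii)
implies (ii), which trivially implies (i). Assume (i), take the model from
Lemma~\ref{lem:model}, and let \(J\) be the set of all \(\tau\) for which
\(Y_\tau\) is not a point.

Let \(\tau\in J\) not be a sign. Regard \(Y_\tau\) as the subset of \(Y\) on which
all other coordinates are base points. By (M3), \(\pi\) is injective on it, and by
(M4), pairs at equal distance have similar images. So any two isometric triples
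in \(Y_\tau\) that start at the base point are related by an element of \(K\).
Thus \(Y_\tau\) is a 3-point homogeneous metric space. By
Theorem~\ref{thm:known}(c), it is \(\SSS^n\), \(\RRR^n\) or \(H^n\) up to scale.
Choose a complete geodesic \(T_\tau\) through its base point. This is a line or
a circle, which we regard as a group with the base point as \(0\).

For a sign \(\tau\in J\) put \(T_\tau=Y_\tau\), and let
\(T=\prod_{\tau\in J}T_\tau\subset Y\). All the \(T_\tau\) are connected locally
compact Abelian groups, hence divisible. The group \(\Gamma\) acts on \(T\) by
translations, and we identify it with the subgroup \(\pi^{-1}(o)\) of \(T\). Let
\(W\) be the closed subgroup of \(\{\pm1\}^J\) consisting of all \(w\) for which
there is \(k\in K\) with \(w_\tau=\tau(k)\) for every sign \(\tau\in J\). It acts
on \(T\) coordinatewise and preserves \(\Gamma\). We claim:
\begin{itemize}
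\item[\((\star)\)] \emph{If \(x,y,y'\in T\), \(y'\in Wy+\Gamma\) and
 \(x-y'\in W(x-y)+\Gamma\), then there is \(u\in W\) such that \(ux-x\in\Gamma\)
 and \(uy-y'\in\Gamma\).}
\end{itemize}
Indeed, by (M4) the triples \((o,\pi x,\pi y)\) and \((o,\pi x,\pi y')\) have
similar sides. So some \(k\in K\) satisfies \(kx\in x+\Gamma\) and
\(ky\in y'+\Gamma\). In particular, \(kx,ky\in T\). If \(\tau\) is not a sign,
\((0,x_\tau,y_\tau)\) and \((0,kx_\tau,ky_\tau)\) are isometric triples in a line
or a circle, so they differ by a factor \(u_\tau=\pm1\). For a sign we put
\(u_\tau=\tau(k)\). This proves \((\star)\).

Next we show that \(W=\{\pm1\}^J\). If not, there is a minimal non-empty set of
signs \(\tau_1,\dots,\tau_m\in J\) whose product is trivial. They are distinct and
non-trivial, so \(m\geq3\). By minimality, \(W\) induces on these \(m\) coordinates
exactly the changes of an even number of signs. Take \(a_j=a_{\tau_j}\) from
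Lemma~\ref{lem:model}(b) and consider the following elements, which vanish at all
other coordinates:
\[x=(0,a_2,a_3,\dots,a_m),\quad y=(a_1,0,a_3,0,\dots,0),\quad
y'=(-a_1,0,a_3,0,\dots,0).\]
Changing the first two signs sends \(y\) to \(y'\). Changing the first and
the third sends \(x-y\) to \(x-y'\). By the choice of the \(a_j\), the element
\(u\) given by \((\star)\) changes the first sign and none of the other \(m-1\).
This is a contradiction.

Finally we show that \(\Gamma=0\). Let \(w^\tau\in W\) change only the \(\tau\)-th
sign. For \(\gamma\in\Gamma\) we have
\(2\gamma_\tau=\gamma-w^\tau\gamma\in\Gamma\cap T_\tau=0\). So \(2\Gamma=0\). Fix
\(\gamma\in\Gamma\) and \(\tau\in J\). Choose \(c\in T\) with \(2c=\gamma\), and
\(x\in T\) with \(4x_\sigma\neq0\) for all \(\sigma\in J\). Define \(y\) by
\(y_\tau=c_\tau\) and \(y_\sigma=x_\sigma-c_\sigma\) for \(\sigma\neq\tau\), and put
\(y'=w^\tau y\). Then
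\[x-y'=-w^\tau(x-y)+\gamma,\]
so \((\star)\) applies. From \(2(ux-x)=0\) we get \(u=1\). Hence
\(\gamma_\tau=y-y'\in\Gamma\cap T_\tau=0\).

Thus \(\pi\) is a proper continuous bijection, hence a homeomorphism. Since
\(\Gamma=0\) and \(W=\{\pm1\}^J\), property (M4) says that the similarity of \(X\)
is that of the Cartesian product.
\end{proof}

\section{Classification of absolutely transitive affine groups}
\label{sec:affine}

We now drop the topology. Let \(A\) be a module over a commutative ring
\(\Lambda\), and let \(K\) be a group of \(\Lambda\)-linear automorphisms of \(A\).
By \(A\rtimes K\) we denote the group of all maps \(a\mapsto ka+b\) with
\(k\in K\) and \(b\in A\). The edge similarity defined by this group is allowed to
be directed, and no restriction is put on the size or dimension of \(A\).

\begin{Thm}[Irreducible case]\label{thm:irreducible}
Let \(\Lambda\) be a field and let \(K\neq1\) act irreducibly on \(A\). If
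\(A\rtimes K\) acts absolutely transitively, then the ring \(F\) of linear
endomorphisms commuting with \(K\) is a field, and there is a quadratic form
\(q\colon A\to F\) such that \((A,q)\) is an anisotropic space over \(F\) and
\(K=O(A,q)\). The orbits of \(K\) are the level sets of \(q\).
\end{Thm}

Every non-zero finite-dimensional anisotropic space occurs here, with
\(\Lambda=F\). Indeed, absolute transitivity is Example~\ref{exm:classical}(D).
Moreover, reflections show that an invariant subspace containing \(w\neq0\)
contains all \(v\) with \(\beta(v,w)\neq0\), and these span the space.

\begin{Cor}\label{cor:primitive}
Let \(X\) be an AB-HO GES with at least three points. If \(\Aut(X)\) is primitive
and has a non-trivial Abelian normal subgroup, then \(X\) is an anisotropic space
over some field.
\end{Cor}
\begin{proof}
The normal subgroup \(A\) is transitive, hence regular. So \(X=A\) and
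\(\Aut(X)=A\rtimes K\). By primitivity \(A\) is a simple \(\ZZZ[K]\)-module, and
therefore a vector space over a prime field. If \(K\) were trivial, \(A\) would
have prime order and satisfy \(a=-a\), so it would have two elements. Now
Theorem~\ref{thm:irreducible} applies.
\end{proof}

Anisotropic spaces over finite fields have dimension at most two. So for finite
\(A\) and a prime field \(\Lambda\), Theorem~\ref{thm:irreducible} gives Cherlin's
list \cite{Ch}.

\begin{Thm}[Reducible case]\label{thm:reducible}
Let \(2\) be invertible in \(\Lambda\), and let \(A\rtimes K\) act absolutely
transitively.
\begin{enumerate}[\upshape(A)]
\item There is an injective additive map from \(A\) into a Cartesian product
 \[A_0^{\to}\times\prod_{j\in J}A_j^{\pm}\times\prod_{i\in I}(V_i,q_i),\]
 where the \((V_i,q_i)\) are anisotropic spaces over fields of characteristic
 other than \(2\), such that two pairs lie in one orbit of \(A\rtimes K\) iff
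 their images are similar.
\item If \(A\) has finite length, this map can be chosen bijective, with \(I\) and
 \(J\) finite and the \(V_i\) finite-dimensional. Then
 \(K=\{\pm1\}^J\times\prod_iO(V_i,q_i)\).
\end{enumerate}
\end{Thm}

With \(\Lambda=\ZZZ[1/2]\), part (A) covers all Abelian groups in which doubling
is bijective. Part (B) and Proposition~\ref{pro:product} determine all absolutely
transitive groups \(A\rtimes K\) with \(A\) a finite-dimensional vector space in
characteristic other than \(2\).

\subsection{Reflections}
Until the end of the section, \(A\rtimes K\) acts absolutely transitively, and
either \(2\) is invertible in \(\Lambda\) or \(2A=0\). We write \(a\approx b\) for
\(b\in Ka\). Thus a map \(f\) on a subset of \(A\) extends to an element of \(K\)
whenever \(f(0)=0\) and \(f(a)-f(b)\approx a-b\) for all \(a,b\) in its domain.
For \(x\neq0\) put
\[B_x=\{y\in A\colon y\approx y+x\},\]
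and call \(x\) a \emph{chord} if \(B_x\) is non-empty. Note that \(0\notin B_x\).

\begin{Lem}\label{lem:chord}
\begin{enumerate}[\upshape(a)]
\item If \(y\approx y'\), then some element of \(K\) interchanges \(y\) and \(y'\).
\item A partial morphism that fixes \(0\) and is an involution of its domain
 extends to an involution in \(K\).
\item If \(x\) is a chord, then \(B_x\) is a coset of a submodule \(H_x\), and
 there is an involution \(t\in K\) such that \(\Fix t=H_x\), \(tx=-x\) and
 \(ty=y+x\) for all \(y\in B_x\).
\item If \(k\in K\) and \(x=ky-y\neq0\), then \(\Fix k\subset H_x\).
\end{enumerate}
\end{Lem}

We call any \(t\) as in (c) a \emph{reflection along} \(x\). Clearly
\(H_{kx}=kH_x\) for \(k\in K\).

\begin{proof}
(a): The map that fixes \(0\) and \(y+y'\) and sends \(y\) to \(y'\) is a partial
morphism. Its extension is additive, so it sends \(y'\) to \(y\).

(b): By Zorn's lemma, take a maximal extension \(f\) of the same kind, with domain
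\(D\), and extend it to \(k\in K\). Suppose \(y\notin D\) and put \(y'=ky\); then
\(y'\notin D\). For \(a\in D\) we have \(y'-f(a)=k(y-a)\) and \(y'-a=k(y-f(a))\).
Also \(y-y'\approx y'-y\) by (a). So \(f\) can be extended by interchanging \(y\)
and \(y'\). Hence \(D=A\).

(c) and (d): Fix \(y\in B_x\) and put
\(H=y-B_x=\{a\colon y-a\approx y+x-a\}\). This set contains \(0\), but neither
\(y\) nor \(y+x\). By (a) and (b), some involution \(t\in K\) fixes \(H\) pointwise
and interchanges \(y\) and \(y+x\). On the other hand, every \(k\in K\) with
\(ky=y+x\) satisfies \(\Fix k\subset H\). So \(H=\Fix t\) is a submodule and
\(B_x=y+H\). All assertions follow.
\end{proof}

\begin{Lem}\label{lem:unip}
\begin{enumerate}[\upshape(a)]
\item If \(2\) is invertible, two involutions in \(K\) with the same fixed points
 coincide.
\item If \(2A=0\) and \(s,t\in K\) are involutions with \((st)^4=1\), then
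 \(st=ts\) and \((1-s)(1-t)=0\).
\end{enumerate}
\end{Lem}
\begin{proof}
(a): Let \(H\) be the common set of fixed points. Both involutions act as \(-1\) on
\(A/H\), so their product \(k\) is trivial on \(H\) and on \(A/H\). If
\(x=ky-y\neq0\), then \(x\in\Fix k\subset H_x\). But then a reflection along \(x\)
both fixes and negates \(x\), which is impossible.

(b): A set \(B_x\) cannot contain \(a\), \(b\) and \(a+b\), since it is a coset that
misses \(0\). Put \(k=st\) and \(n=1+k\), so that \(n^4=0\). If \(n^2\neq0\), choose
\(y\) with \(x=n^2y\neq0\) and \(n^3y=0\). Then
\[k^2y=y+x,\qquad k(ny)=ny+x,\qquad k^2(y+ny)=y+ny+x,\]
a contradiction. Hence \(k^2=1\), that is, \(st=ts\). Now suppose
\(x=(1+s)(1+t)y\neq0\). For \(a=(1+t)y\) and \(b=(1+s)y\) we have \(sa=a+x\),
\(tb=b+x\) and \(s(a+b)=a+b+x\), again a contradiction.
\end{proof}

Let \(\Aa=\Lambda[K]\) be the group algebra, and let \(a\mapsto a^*\) be its linear
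anti-automorphism with \(k^*=k^{-1}\). Below, equalities between elements of
\(\Aa\) are meant as equalities of operators.

\begin{Lem}\label{lem:commute}
Let \(t\) be a reflection along a chord \(x\), and put \(n=1-t\). Then:
\begin{enumerate}[\upshape(a)]
\item \(mn=nm=n\) for all \(m\in K_x\);
\item \(nkn=nk^{-1}n\) for all \(k\in K\);
\item \(nanbn=nbnan\) for all \(a,b\in\Aa\).
\end{enumerate}
\end{Lem}
\begin{proof}
(a): First let \(2\) be invertible. Since \(m\) preserves \(H_x\), it commutes with
\(t\) by Lemma~\ref{lem:unip}(a). So it preserves \(L=nA\), the
\((-1)\)-eigenspace of \(t\). Suppose \(v=mw-w\neq0\) for some \(w\in L\). By
Lemma~\ref{lem:chord}(d), a reflection \(t'\) along \(v\) fixes \(x\). Then \(tt'\)
fixes \(v\) and sends \(-x/2\) to \(-x/2+x\). By the same lemma,
\(v\in H_x\cap L=0\). This contradiction shows that \(m\) is trivial on \(L\).

Now let \(2A=0\), and let \(s\in K_x\) be an involution. Both \(t\) and \(sts\) are
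trivial on \(H_x\) and on \(A/H_x\), so they commute. Thus \((st)^4=1\), and
\(sn=ns=n\) by Lemma~\ref{lem:unip}(b). For any \(m\in K_x\) and \(y\in A\),
Lemma~\ref{lem:chord}(a,b) gives an involution \(s\in K_x\) with \(sy=my\). Hence
\(nmy=ny\), and \(my=y\) if \(y\in nA\).

Part (b) follows from (a), Lemma~\ref{lem:chord}(a) and Lemma~\ref{lem:gelfand}.
It gives \(nan=na^*n\) for all \(a\in\Aa\). Since \(n^*=n\), we obtain
\[nanbn=n(anb)^*n=nb^*na^*n=nbnan.\qedhere\]
\end{proof}

\begin{Lem}\label{lem:form}
Let \(K\) act linearly on a vector space \(V\) over a field \(F\), and let \(V\) be
spanned by an orbit \(Kx\). Let \(\lambda\) be a linear functional whose kernel
contains no non-zero invariant subspace and such that
\(\lambda(kx)=\lambda(k^{-1}x)\) for all \(k\in K\). Then \(V\) carries
a non-degenerate \(K\)-invariant symmetric bilinear form \(\beta\). If \(t\in K\) is
an involution with \((1-t)V=Fv\), then \(\Fix t=v^\perp\).
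\end{Lem}
\begin{proof}
For \(a,b\in F[K]\) put \(\beta(ax,bx)=\lambda(b^*ax)\). The right-hand side is
symmetric in \(a,b\) and depends on \(a\) only through \(ax\). So \(\beta\) is well
defined, symmetric and invariant. Its radical is an invariant subspace of
\(\ker\lambda\). The last claim holds because \(1-t\) is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
By Schur's lemma, \(F\) is a division ring. Chords exist because \(K\neq1\). Let
\(t\) be a reflection along a chord \(x\), and put \(n=1-t\). Then \(L=nA\) is
an \(F\)-subspace containing \(x\). By Jacobson's density theorem, the operators
\(na\) with \(a\in\Aa\) take arbitrary prescribed values in \(L\) on any finite
\(F\)-independent subset of \(L\). By Lemma~\ref{lem:commute}(c), they commute on
\(L\). This forces \(L=Fx\). For \(c,d\in F\) choose \(a,b\) with \(nax=cx\) and
\(nbx=dx\). Then \(dcx=nanbx=nbnax=cdx\). So \(F\) is a field.

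Write \(ny=\lambda(y)x\). Lemma~\ref{lem:commute}(b) gives
\(\lambda(kx)=\lambda(k^{-1}x)\), so Lemma~\ref{lem:form} provides a form \(\beta\).
The first paragraph applies to every chord \(v\), and therefore \(H_v=v^\perp\).
Hence there is a unique scalar \(q(v)\neq0\) such that
\begin{equation}\label{eqn:bisector}
B_v=\{y\colon\beta(y,v)=-q(v)\}.
\end{equation}
The reflection along \(v\) is then \(y\mapsto y-\beta(y,v)v/q(v)\). It negates
\(v\), so \(\beta(v,v)=2q(v)\). For \(c\in F\setminus\{0\}\) we have
\(B_{cv}=cB_v\), so \(cv\) is a chord and \(q(cv)=c^2q(v)\).

Let \(u\) and \(v\) be independent chords. As \(\beta\) is non-degenerate, there is
\(y\in B_u\cap B_v\). Then \(y+u\approx y+v\). So \(v-u\) is a chord,
\(y+u\in B_{v-u}\), and
\[q(v-u)=-\beta(y+u,v-u)=q(u)+q(v)-\beta(u,v).\]
Thus the chords together with \(0\) form an invariant subspace, which must be
\(A\). With \(q(0)=0\), the function \(q\) is an anisotropic quadratic form with
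polar form \(\beta\). Now \eqref{eqn:bisector} says that \(y\approx y+v\) iff
\(q(y)=q(y+v)\). In particular, \(K\subset O(A,q)\). Conversely, every element of
\(O(A,q)\) is a morphism fixing \(0\), so it belongs to \(K\).
\end{proof}

\subsection{The reducible case}
From now on \(2\) is invertible. By Lemma~\ref{lem:unip}(a), each chord \(x\) has
a unique reflection \(t_x\). Put \(t_0=1\) and \(H_0=A\). The set
\(A_1=\{x\colon x\approx-x\}\) consists of \(0\) and all chords. For \(x\in A_1\)
let \(p_x=(1-t_x)/2\). This is a projection with kernel \(H_x\); we denote its
image by \(L_x\). For \(x,v\in A_1\) the following hold.
\begin{enumerate}[(P1)]
\item \(h\in H_x\) iff some element of \(K\) fixes \(h\) and negates \(x\).
\item If \(p_xv=0\), then \(p_xp_v=p_vp_x=0\).
\item The ring \(p_x\Aa p_x\) is commutative, and \(p_xkp_x=p_xk^{-1}p_x\) for
 \(k\in K\).
\item \(L_x\subset A_1\), and \(p_w=p_xp_wp_x\) for \(w\in L_x\).
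\end{enumerate}
Here (P1) follows from Lemma~\ref{lem:chord}(d) with \(y=-x/2\). Property (P2) is
Lemma~\ref{lem:commute}(a) applied to \(t_x\in K_v\), and (P3) is the rest of that
lemma. In (P4), \(t_x\) negates \(w\). So by (P1), \(H_w\) contains \(H_x\) and is
preserved by \(t_x\). Hence \(t_x\) commutes with \(t_w\), and (P4) follows.

\begin{Lem}\label{lem:split}
The set \(A_1\) is a submodule. For every \(K\)-invariant submodule
\(I\subset A_1\) there is a central involution \(r_I\in K\) that negates \(I\) and
satisfies \(\Fix r_I=\bigcap_{w\in I}H_w\).
\end{Lem}
\begin{proof}
Let \(x,v\in A_1\). The element \(v'=v-p_xv\) is the difference of \(t_xv/2\) and
\(-v/2\), which lie in one orbit. So \(v'\in A_1\). By (P2), \(t_xt_{v'}\) negates
\(L_x+L_{v'}\), a submodule containing \(x\) and \(v\). This proves the first
claim.

Put \(H=\bigcap_{w\in I}H_w\); then \(H\cap I=0\). The map
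\(w+h\mapsto-w+h=t_w(w+h)\) on \(I\oplus H\) is additive, and hence a partial
morphism. It extends to an involution \(r_I\in K\), and \(\Fix r_I=H\) by (P1). As
\(H\) is invariant, \(r_I\) is central by Lemma~\ref{lem:unip}(a).
\end{proof}

For \(I=A_1\) we obtain an invariant decomposition \(A=A_0\oplus A_1\) with
\(A_0=\Fix r_I\). The group \(K\) is trivial on \(A_0\), because \(A_0\) contains no
chord. This accounts for the factor \(A_0^{\to}\). So we may and do assume that
\(A=A_1\neq0\); then \(-1\in K\).

Let \(\Bb\) be the set of all \(e\) such that \(1-2e\) is a central involution in
\(K\). These are commuting projections. We claim that
\begin{equation}\label{eqn:glue}
ke+(1-e)\in K\quad\text{and}\quad p_{ex}=ep_x\qquad(e\in\Bb,\ k\in K,\ x\in A).
\end{equation}
For the first assertion, let \(y\in A\) and \(v=key-ey\). By (P1), applied to
\(1-2e\), the element \(t_v\) fixes \((1-e)y\). So \(t_vy=key+(1-e)y\), which shows
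that the additive map \(ke+(1-e)\) is a morphism. For the second, we compare
kernels. If \(eh\in H_x\), then \(t_xe+(1-e)\) fixes \(h\) and negates \(ex\).
Conversely, if \(k\) fixes \(h\) and negates \(ex\), then \(ke-(1-e)\in K\) fixes
\(eh\) and negates \(x\). By (P1), the involutions \(t_{ex}\) and \(t_xe+(1-e)\)
have the same fixed points, so they are equal.

By \eqref{eqn:glue}, \(\Bb\) is a Boolean algebra. For an ultrafilter \(\uU\) of
\(\Bb\) consider the \(K\)-module
\[A_{\uU}=A/\{y\colon ey=0\text{ for some }e\in\uU\}.\]
Every \(e\in\uU\) acts on it as the identity. Again by \eqref{eqn:glue},
the operator induced on \(A_{\uU}\) by \(p_x\) depends only on the class of \(x\).
So \(p_x\), \(t_x\) and \(L_x\) make sense for \(x\in A_{\uU}\). Properties (P2) and
(P3) persist; for (P2), lift \(v\) to an element of \(H_x\). So does the fact that
\(t_{ky-y}\) sends \(y\) to \(ky\).

\begin{Lem}\label{lem:stalk}
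\begin{enumerate}[\upshape(a)]
\item Two elements of \(A\) lie in one \(K\)-orbit iff their images in every
 \(A_{\uU}\) do.
\item In \(A_{\uU}\), if \(0\neq w\in L_x\), then \(p_w=p_x\).
\end{enumerate}
\end{Lem}
\begin{proof}
(a): Suppose that for every \(\uU\) there are \(e\in\uU\) and \(k\in K\) with
\(key=ey'\). By compactness of the space of ultrafilters, there is a finite
partition \(1=\sum e_i\) in \(\Bb\) with \(k_ie_iy=e_iy'\). By \eqref{eqn:glue},
\(\sum k_ie_i\) belongs to \(K\), and it sends \(y\) to \(y'\). The converse is
trivial.

(b): Lift \(x\) and \(w\) to \(A\) so that \(w\in L_x\). Put \(I=\Aa w\) and
\(e=(1-r_I)/2\). Since \(ew=w\) and the class of \(w\) is non-zero, \(e\in\uU\). Let
\(v\in(p_x-p_w)A\). By (P2)--(P4), for every \(a\in\Aa\),
\[p_vaw=p_v(p_xap_x)p_ww=(p_xap_x)p_vp_ww=0.\]
By (P2), \(v\in H_u\) for all \(u\in I\), that is, \(ev=0\). Hence \(ep_x=ep_w\).
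\end{proof}

\begin{Lem}\label{lem:field}
For each \(\uU\), either all \(K\)-orbits in \(A_{\uU}\) have the form
\(\{y,-y\}\), or there is an injective additive map \(\Phi\) from \(A_{\uU}\) into
an anisotropic space \((V,q)\) such that the orbits are the level sets of
\(q\circ\Phi\). If \(A\) has finite length, then \(\Phi\) is bijective and \(V\) is
finite-dimensional.
\end{Lem}
\begin{proof}
We work in \(A_{\uU}\). If some \(p_x\) is the identity, then \(t_w=-1\) for all
\(w\neq0\) by Lemma~\ref{lem:stalk}(b), and the first alternative holds. Assume
this is not the case.

Call the submodules \(L_x\) with \(x\neq0\) \emph{lines}. Let \(L,L'\) be lines with
projections \(p,p'\). By (P2) and Lemma~\ref{lem:stalk}(b), either \(pp'=p'p=0\), or
\(p\) is injective on \(L'\) and \(p'\) is injective on \(L\). In the first case,
for non-zero \(w\in L\) and \(v\in L'\), the line \(L_{w+v}\) is in the second
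position with respect to both \(L\) and \(L'\). So there is always
\(\phi\in p'\Aa p\) that is injective on \(L\), and similarly with \(L\) and \(L'\)
interchanged. For \(\psi,\chi\in p\Aa p'\), the operators \(\phi\psi\) and
\(\phi\chi\) commute by (P3). Cancelling \(\phi\) we get
\begin{equation}\label{eqn:cancel}
\psi\phi\chi=\chi\phi\psi.
\end{equation}

Fix \(x\neq0\), and put \(p=p_x\), \(L=L_x\) and \(R=p\Aa p\). We claim:
\begin{itemize}
\item[\((\dag)\)] \emph{For non-zero \(w,w'\in L\) there are \(r,r'\in R\), both
 injective on \(L\), such that \(rw=r'w'\).}
\end{itemize}
Choose \(v\neq0\) with \(pv=0\), and put \(p'=p_v\) and \(u=w+v\). The operator
\(\psi=pp_up'\) is injective on \(L_v\), and
\[\psi v=pp_u(u-w)=cw,\qquad\text{where } c=p(1-p_u)p\in R.\]
To see that \(c\) is injective on \(L\), put \(z=w-p_uw\). By (P2),
\(p_up_z=p_zp_u=0\). If \(p_uh=p_zh=0\), then (P2) gives \(p_hw=p_h(p_uw+z)=0\), and
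hence \(ph=0\). So \(p=p(p_u+p_z)\) and \(c=pp_zp\). This operator is non-zero,
hence injective on \(L\). In the same way we find \(\psi'\) and \(c'\) with
\(\psi'v=c'w'\). Now \eqref{eqn:cancel} yields
\((\psi'\phi c)w=(\psi\phi c')w'\), which proves \((\dag)\).

By \((\dag)\), an element of \(R\) that annihilates one non-zero element of \(L\) is
zero. So \(R\) is an integral domain, and \(L\) is a torsion-free \(R\)-module of
rank one. Let \(F\) be the field of fractions of \(R\). We identify \(L\) with
an \(R\)-submodule of \(F\) so that \(x=1\). Define
\[\Phi\colon A_{\uU}\to F^K,\qquad\Phi(y)(k)=pk^{-1}y.\]
This map is \(\Lambda\)-linear, and \(K\)-equivariant when \(K\) acts on \(F^K\) by
left translations. It is injective, because each line is mapped injectively into
\(L\) by an element of \(\Aa\). Let \(V\) be the \(F\)-span of its image.

Let \(L'\) be any line, with projection \(p'\). Take \(\phi\) as above and
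\(\psi\in p\Aa p'\) injective on \(L'\). For \(y\in L'\), equation
\eqref{eqn:cancel} with \(\chi=pk^{-1}p'\) gives
\[\Phi(y)(k)=\frac{pk^{-1}\phi}{\psi\phi}\cdot\psi y.\]
Thus \(\Phi(L')\) spans a one-dimensional space, namely \(F\Phi(\phi x)\). It
follows that \(V\) is spanned by \(K\Phi(x)\), and that \((1-t_y)V=F\Phi(y)\) for
\(y\neq0\).

By (P3), Lemma~\ref{lem:form} applies to the functional \(f\mapsto f(1)\). Let
\(\beta\) be the resulting form and put \(q(f)=\beta(f,f)/2\). For \(y\neq0\),
the element \(t_y\) negates \(\Phi(y)\) and fixes its orthogonal complement. So
\(q(\Phi(y))\neq0\), and \(t_y\) is the orthogonal reflection in \(\Phi(y)\).
Therefore \(q(\Phi(y))=q(\Phi(y'))\) implies \(t_{y-y'}y=y'\), which identifies
the orbits with the level sets. Since \(\Phi(w)=w\,\Phi(x)\) for \(w\in L\),
clearing denominators shows that every non-zero vector of \(V\) has a non-zero
multiple in the image of \(\Phi\). So \(q\) is anisotropic.

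If \(A\) has finite length, every non-zero element of \(R\) is bijective on \(L\).
Then \(L=F\), and \(\Phi\) is surjective. As \(F\)-subspaces of \(V\) are
\(\Lambda\)-submodules, \(V\) is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
The summand \(A_0\) has already been split off. Part (A) follows from
Lemmas~\ref{lem:stalk}(a) and \ref{lem:field}; injectivity is the case of
the orbit \(\{0\}\). If \(A\) has finite length, then \(\Bb\) is finite, and \(A\) is
the direct sum of the modules \(eA=A_{\uU}\), where \(e\) runs over the atoms of
\(\Bb\). So the map in (A) is bijective. Finally, \(K\) is the group of all
automorphisms of the edge similarity that fix \(0\). It is described by
Example~\ref{exm:classical} and Proposition~\ref{pro:product}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

Theorem~\ref{thm:connected} does not extend to directed structures. For example,
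\(O(n)\) acts absolutely transitively on the Stiefel manifold of orthonormal
\(k\)-frames, because the orbit of a pair of frames determines all their mutual
inner products. We have also not treated reducible affine groups in which \(2\)
is not invertible. The following questions remain open.
\begin{enumerate}[(Q1)]
\item Which connected compact dGES'es with closed edge similarity are AB-HO?
\item Is there an analogue of Theorem~\ref{thm:reducible} for arbitrary Abelian
 groups?
\item Which infinite-dimensional anisotropic spaces are AB-HO? Equivalently, in
 which of them does Witt's extension theorem hold for all subspaces?
\item Can the Abelian normal subgroup be omitted from
 Corollary~\ref{cor:primitive}, if one also admits quadrics over fields, finite
 monochromatic graphs and tree-like structures? A positive answer would extend
 the undirected case of \cite{GLS} to structures of arbitrary size.
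\end{enumerate}

\end{document}
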